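\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{\,\vert\,}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Time-asymptotic self-similarity of the damped Euler equations\\
without a flatness condition: sharp rates and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
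We study weak solutions to the one-dimensional Euler equations with frictional damping whose density has prescribed limits at $\pm\infty$. Eiter and Schindler proved that, in parabolic scaling variables, such solutions converge to the similarity profile of the porous medium equation if this profile is sufficiently flat. We remove the flatness condition. For all positive limits and all data of finite energy, the relative entropy tends to zero even in the physical variables, at a rate governed by the low frequencies of the initial density. For distinct limits and localized data it decays like $t^{-3/2}$, and no solution converges faster. We also admit vacuum at infinity. For finite mass and second moment this gives the optimal rate $t^{-1/(\gamma+1)}$ for the $L^1$ convergence to the Barenblatt solution. Finally, we show that for energy-variational solutions the flatness threshold of Eiter and Schindler is sharp.
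\end{abstract}

\section{Introduction}

A barotropic gas that moves along a line and is slowed down by linear friction obeys the system
\begin{equation}\label{eq:Euler}
\rho_t+m_x=0,\qquad m_t+\big(\rho u^2+p(\rho)\big)_x+\alpha m=0
\qquad\text{in }(0,\infty)\times\R .
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity, $m=\rho u$ the momentum, and $\alpha>0$ the friction coefficient. The main example of a pressure is the $\gamma$-law
\begin{equation}\label{eq:gamma}
p(\rho)=k\rho^\gamma,\qquad \gamma\ge1,\quad k>0.
\end{equation}
The internal energy $h$ is determined by $zh'(z)-h(z)=p(z)$ up to a linear function. We write $h(z\rel r)=h(z)-h(r)-h'(r)(z-r)$, and likewise $p(z\rel r)$. At spatial infinity the data $(\rho_0,m_0)$ approach $(\hat\rho,0)$, where $\hat\rho(x)=\rho_\pm$ for $\pm x>0$.

For large times one expects inertia to become negligible, so that the momentum follows Darcy's law and the density solves the porous medium equation. The relevant solutions of this limit system are the diffusion waves
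\begin{equation}\label{eq:wave}
\br(t,x)=\rho^*(y),\qquad \bar m(t,x)=\frac{n^*(y)}{\sqrt{1+t}},\qquad y=\frac{x-x_0}{\sqrt{1+t}},
\end{equation}
where $x_0\in\R$ and the similarity profile satisfies
\begin{equation}\label{eq:profile}
n^*_y=\frac y2\rho^*_y,\qquad p(\rho^*)_y+\alpha n^*=0,\qquad \rho^*(\pm\infty)=\rho_\pm .
\end{equation}
With $\bu=\bar m/\br$ and $u^*=n^*/\rho^*$, we measure the distance to the wave by the relative entropy and the relative dissipation,
\begin{equation}\label{eq:H}
H=\int_\R\eta\dd x,\qquad \eta=\frac12\rho(u-\bu)^2+h(\rho\rel\br),\qquad D=\int_\R\rho(u-\bu)^2\dd x .
\end{equation}

Convergence to diffusion waves was discovered by Hsiao and Liu \cite{HsiLiu92} for small smooth solutions. In that class the rates were improved in \cite{Nis96,NiWaYa00}, and Huang and Wu \cite{HuaWu22} justified the next term of the asymptotic expansion. Smooth solutions near strong waves were studied in \cite{Zha01}. For bounded entropy solutions we refer to \cite{SerHsi97,Zhu03} and above all to Huang and Pan \cite{HuaPan03,HuaPan06}, who allow large data with vacuum and obtain algebraic rates. If the mass is finite, the limit is the Barenblatt solution \cite{HuMaPa05}. After the works \cite{HuPaWa11,GenHua19}, the best $L^1$ rate known to us for bounded entropy solutions is $t^{-\gamma/(2(\gamma+1)^2)+\eps}$, due to Luo and Xiao \cite{LuoXia24a,LuoXia24b}. Small smooth perturbations of the Barenblatt solution were treated in \cite{LuoZen16}.

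Our starting point is the article of Eiter and Schindler \cite{EitSch25}. They require neither boundedness nor localization of the solution, but only finite energy and a global energy inequality. They use the variables $\tau=\log(1+t)$ and $y$, with $x_0=0$, in which entropy and dissipation become
\[
\mathcal E(\tau)=\ee^{-\tau/2}H(t),\qquad \mathcal D(\tau)=\alpha\,\ee^{\tau/2}D(t).
\]
For \eqref{eq:gamma} and distinct $\rho_\pm>0$, their main result \cite[Theorem~2.3]{EitSch25} is
\begin{equation}\label{eq:ES}
\mathcal E(\tau)\le C\ee^{-(\frac12-\theta)\tau},\qquad
\theta=\kappa\sup_\R(-u^*_y),\qquad \kappa=\max\{2,\gamma-1\}.
\end{equation}
This gives convergence under the flatness condition $\theta<\frac12$, which fails for large density ratios (Remark~\ref{rem:theta}). In physical variables, \eqref{eq:ES} is the growing bound $H(t)\le C(1+t)^\theta$.

We prove for the same solutions, and for every value of $\theta$, that $H(t)\to0$, that is, $\mathcal E(\tau)=o(\ee^{-\tau/2})$. For localized data and the right shift $x_0$ we obtain $H(t)=O(t^{-3/2})$, that is, $\mathcal E(\tau)=O(\ee^{-2\tau})$. Both exponents are optimal. To our knowledge, the second rate had been reached only for smooth solutions under smallness assumptions. We also allow one or both of the limits $\rho_\pm$ to vanish.

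The loss $\theta$ in \eqref{eq:ES} occurs because friction dissipates only the kinetic part of $H$. We recover the potential part from an estimate for a primitive of $\rho-\br$. Primitives have been used since \cite{HsiLiu92}, and they were combined with the entropy inequality in \cite{HuaPan03}. The relative entropy method itself goes back to \cite{Daf79,DiP79}; see \cite{LatTza13} for systems with friction. Two obstacles arise at finite energy. First, $\rho-\br$ need not have a primitive in $L^2$. We therefore subtract the low frequencies of the initial perturbation, at a scale adapted to the final time. Second, the estimate contains the products $m^2$ and $\rho\,p(\rho)$, which the energy does not control. We show that they have a favorable sign after mollification.

The rate $t^{-3/2}$ follows from a duality argument and a version of Schonbek's frequency splitting \cite{Sch85}. It uses the Eulerian analogue of the corrector in \cite{HuaWu22}. In the presence of vacuum we replace the primitive by the displacement of the monotone transport map. The role of the Wasserstein distance for the porous medium equation was recognized by Otto \cite{Ott01}, and its second time derivative was used for damped Euler equations by Carrillo, Choi and Tse \cite{CaChTs19}.

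Section~\ref{sec:results} contains the statements. In Section~\ref{sec:relent} we derive the two basic differential inequalities, and in Section~\ref{sec:conv} we prove the results for positive limits. Section~\ref{sec:vac} treats vacuum at infinity. In Section~\ref{sec:envar} we construct energy-variational solutions that do not converge to the profile.

\section{Convergence results}\label{sec:results}

Throughout the article we assume
\begin{equation}\label{eq:P}
p\in C([0,\infty))\cap C^\infty(0,\infty),\qquad p(0)=0,\qquad p'>0,\qquad p(z)\le C\big(1+h(z\rel1)\big).
\end{equation}
This covers \eqref{eq:gamma} for all $\gamma\ge1$ and does not require $p$ to be convex. A limit $\rho_\pm=0$ is admitted only for \eqref{eq:gamma} with $\gamma>1$, and then $h=p/(\gamma-1)$. We abbreviate
\[
s=1+t,\qquad \|\cdot\|_q=\|\cdot\|_{L^q(\R)},
\]
and integrals without limits are taken over $\R$.

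Let $f,g\in L^1_{\rm loc}([0,\infty))$, and let $f(0)$ be the value of $f$ computed from the initial data. We write $f'\le g$ if
\[
-\int_0^\infty\varphi'f\dd t\le\varphi(0)f(0)+\int_0^\infty\varphi g\dd t
\qquad\text{for all }0\le\varphi\in C_c^1([0,\infty)).
\]
Equivalently, $f(t_2)\le f(t_1)+\int_{t_1}^{t_2}g\dd t$ for a.a.\ $t_1<t_2$, including $t_1=0$. The product rule with nonnegative $C^1$ factors and Gronwall's lemma apply to such inequalities. Pointwise statements in time, including limits, are understood up to a null set.

Fix a function $r\in C^1(\R)$ with values between $\rho_-$ and $\rho_+$ such that $h'(r)\in C^1(\R)$ and $r=\hat\rho$ for large $|x|$.

\begin{definition}\label{def:sol}
A distributional solution $(\rho,m)$ to \eqref{eq:Euler} with data $(\rho_0,m_0)$ is a \emph{finite-energy solution} if $\rho\ge0$, if $m=0$ where $\rho=0$, and if $E=\int\frac12\rho u^2+h(\rho\rel r)\dd x$ satisfies $E(0)<\infty$, $E\in L^1_{\rm loc}([0,\infty))$ and
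\begin{equation}\label{eq:energy}
E'+\alpha\int\rho u^2\dd x\le-\int h'(r)_x\,m\dd x .
\end{equation}
\end{definition}

In particular, $E$ is locally bounded. The definition does not depend on $r$, as one sees by testing the continuity equation with $h'(r_1)-h'(r_2)$. The same test with $r_2=r(x/\sqrt s)$ shows that \eqref{eq:energy} is condition (E2) of \cite{EitSch25}, the weaker of the two entropy conditions used there. Entropy solutions with bounded $\rho$ and $u$ and with $E(0)<\infty$ belong to this class, by integration of the local entropy inequality over backward cones as in \cite[Theorem~3.9]{EitSch25}. For their existence see \cite{HuaPan06}.

We recall the following result of van Duyn and Peletier \cite{vDuPel77}.

\begin{theorem}\label{thm:profile}
For $\rho_\pm>0$, problem \eqref{eq:profile} has a unique solution, and $\rho^*$ is smooth and monotone. For \eqref{eq:gamma} with $\gamma>1$ and $0=\rho_-<\rho_+$, it has a weak solution with $\rho^*$ and $n^*$ continuous. In this case $\rho^*$ is nondecreasing, vanishes on a half-line $(-\infty,y_0]$ with $y_0<0$, and is positive and smooth on $(y_0,\infty)$.
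\end{theorem}

Where $\rho^*>0$, the equations \eqref{eq:profile} give
\begin{equation}\label{eq:nstar}
n^*(y)=n^*(0)\exp\Big(-\int_0^y\frac{\alpha z}{2b^*(z)}\dd z\Big),\qquad b^*:=p'(\rho^*).
\end{equation}
Hence $\rho^*-\hat\rho$, $n^*$ and all their derivatives have Gaussian decay at each end with a positive limit. Moreover, $\int(\rho^*-\hat\rho)\dd y=-2\int n^*_y\dd y=0$. If $\rho_+\ne\rho_-$ and $\rho_0-\hat\rho\in L^1(\R)$, then the perturbation $\sigma_0:=\rho_0-\br(0)$ therefore has integral zero exactly for
\begin{equation}\label{eq:shift}
x_0=\frac1{\rho_--\rho_+}\int(\rho_0-\hat\rho)\dd x .
\end{equation}

For $\rho_\pm>0$, finite energy implies $\sigma_0\in L^1+L^2$ (Lemma~\ref{lem:pointwise}). Its unitary Fourier transform $\mathcal F\sigma_0$ thus lies in $L^\infty+L^2$. By dominated convergence, the function
\[
\omega(t):=\int\frac{|\mathcal F\sigma_0(\xi)|^2}{1+(1+t)\xi^2}\dd\xi
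\]
decreases to zero as $t\to\infty$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\rho_\pm>0$ and $x_0\in\R$ be arbitrary, and let $(\rho,m)$ be a finite-energy solution. Then $H(0)<\infty$ and
\begin{equation}\label{eq:main}
H(t)+\frac1{1+t}\int_0^t(1+t')D(t')\dd t'\le C\Big(\omega(t)+\frac1{1+t}\Big),
\end{equation}
where $C$ depends only on $p$, $\alpha$, $\rho_\pm$ and $H(0)$. In particular, $H(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:main.scaled}
\mathcal E(\tau)+\int_\tau^\infty\mathcal D\dd\tau'=o(\ee^{-\tau/2})\qquad\text{as }\tau\to\infty .
\end{equation}
Moreover, for $0<\lambda<1$ we have $H(t)=O(t^{-\lambda})$ if and only if $\omega(t)=O(t^{-\lambda})$.
\end{theorem}

There are small smooth $\sigma_0\in L^2$ for which $\omega$ decays only logarithmically. Hence the exponent in \eqref{eq:main.scaled} cannot be increased. The last statement of the theorem is analogous to the description of parabolic decay rates in \cite{BjoSch09}.

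For integrable perturbations, Darcy's law holds in the limit pointwise in time, whereas \cite{EitSch25} gives it in a time-integrated sense.

\begin{corollary}\label{cor:Darcy}
In Theorem~\ref{thm:main}, let $\rho_0-\hat\rho\in L^1(\R)$. Then $H(t)=O(t^{-1/2})$. If $\rho_+\neq\rho_-$ and $x_0$ is given by \eqref{eq:shift}, then $H(t)=o(t^{-1/2})$, and the scaled momentum $n=\sqrt s\,m$ satisfies
\[
\int\rho\,\Big|\frac n\rho-\frac{n^*}{\rho^*}\Big|^2\dd y\to0\qquad\text{as }t\to\infty .
\]
\end{corollary}

With a first moment we reach the fastest rate that is possible at all.

\begin{theorem}\label{thm:optimal}
Let $\rho_\pm>0$ with $\rho_+\ne\rho_-$, and let $(\rho,m)$ be a finite-energy solution.
\begin{itemize}
\item[(a)] If $(1+|x|)(\rho_0-\hat\rho)\in L^1(\R)$, $m_0\in L^1(\R)$, and $x_0$ is given by \eqref{eq:shift}, then
\[
H(t)\le C(1+t)^{-3/2},\qquad\text{that is,}\qquad \mathcal E(\tau)\le C\ee^{-2\tau}.
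\]
\item[(b)] For all data and all $x_0$ we have $\liminf_{T\to\infty}T^{1/2}\int_T^{2T}H\dd t>0$.
\end{itemize}
\end{theorem}

Next we allow vacuum at infinity. By reflection we may assume $\rho_-=0$. If $\rho_+>0$, we use the wave \eqref{eq:wave} with the shift \eqref{eq:shift}, and we set $u^*=y_0/2$ for $y\le y_0$. If $\rho_+=0$, we use the Barenblatt solution with the same mass as $\rho_0$. It is given by $h'(\br)=\max\{V,0\}$, where
\begin{equation}\label{eq:Barenblatt}
V=c_*s^{2\beta-1}-\frac{\alpha\beta x^2}{2s},\qquad \bu=\frac{\beta x}s,\qquad\beta=\frac1{\gamma+1},
\end{equation}
and $c_*>0$ is fixed by the mass. We denote by $W_2(\rho,\br)$ the $L^2$ distance between the generalized inverses of $\int_{-\infty}^x\rho$ and $\int_{-\infty}^x\br$. For finite mass this is the quadratic Wasserstein distance.

\begin{theorem}\label{thm:vacuum}
Let $p$ be given by \eqref{eq:gamma} with $\gamma>1$, let $\rho_-=0$, and let $(\rho,m)$ be a finite-energy solution. Assume one of the following:
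\begin{itemize}
\item[(a)] $\rho_+>0$ and $\int_{-\infty}^0(1+x^2)\rho_0\dd x+\int_0^\infty(1+x)|\rho_0-\rho_+|\dd x<\infty$;
\item[(b)] $\rho_+=0$ and $0<\int(1+x^2)\rho_0\dd x<\infty$.
\end{itemize}
Then
\begin{equation}\label{eq:vacuum}
W_2(\rho(t),\br(t))\le C,\qquad \int\frac12\rho(u-\bu)^2+h(\rho\rel\br)\dd x\le\frac C{1+t}.
\end{equation}
In case (b) we further have
\begin{equation}\label{eq:L1}
\|\rho(t)-\br(t)\|_1\le C(1+t)^{-1/(\gamma+1)},
\end{equation}
and this rate is optimal.
\end{theorem}

The exponent in \eqref{eq:L1} is more than twice the one in \cite{LuoXia24b}. The hypotheses differ: there the solution is bounded and $\sigma_0$ has a primitive in $L^2$, while we assume finite energy and a finite second moment. Both results apply to bounded entropy solutions with compactly supported data. In case (a) we do not claim that the rate in \eqref{eq:vacuum} is optimal.

Eiter and Schindler also prove convergence for energy-variational solutions, again under the condition $\theta<\frac12$ in dimension one \cite[Theorem~5.10]{EitSch25}. In this larger class, recalled in Section~\ref{sec:envar}, their threshold cannot be raised.

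\begin{theorem}\label{thm:envar}
Let $p$ be given by \eqref{eq:gamma}, and let $\rho_\pm>0$ be such that $\theta>\frac12$. Then there is a smooth energy-variational solution with $\liminf_{\tau\to\infty}\mathcal E(\tau)>0$.
\end{theorem}

\section{Relative entropy inequality}\label{sec:relent}

In this section and the next we assume $\rho_\pm>0$.

\subsection{Preparatory results}

\begin{lemma}\label{lem:pointwise}
For all $\rho\ge0$ and $\br>0$,
\begin{equation}\label{eq:coercive}
\br\,h(\rho\rel\br)\le\big(p(\rho)-p(\br)\big)(\rho-\br).
\end{equation}
If $\br$ ranges in a compact subset of $(0,\infty)$, then
\begin{equation}\label{eq:pointwise}
|\rho-\br|+|p(\rho)-p(\br)|+\rho|u-\bu|\le C(\eta^{1/2}+\eta),\qquad |p(\rho\rel\br)|\le C\eta .
\end{equation}
\end{lemma}

\begin{proof}
We have $h(\rho\rel\br)=\int_{\br}^\rho(\rho/z-1)p'(z)\dd z$, and $|\rho/z-1|\le|\rho/\br-1|$ for $z$ between $\rho$ and $\br$. This gives \eqref{eq:coercive}.

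Let $R$ be an upper bound for $\br$. For $\rho\le2R$ we have $h(\rho\rel\br)\ge c(\rho-\br)^2$, while $|p(\rho)-p(\br)|\le C|\rho-\br|$ and $|p(\rho\rel\br)|\le C(\rho-\br)^2$. For $\rho\ge2R$, convexity gives $h(\rho\rel\br)\ge c\rho$, and then $p(\rho)\le Ch(\rho\rel\br)$ by \eqref{eq:P}. Finally, $\rho|u-\bu|\le(2\rho\eta)^{1/2}$ and $\rho\le C(1+\eta)$.
\end{proof}

The differences $\sigma=\rho-\br$ and $j=m-\bar m$ satisfy
\begin{equation}\label{eq:diff}
\sigma_t+j_x=0,\qquad j_t+\alpha j+S_x=0,\qquad S:=\rho u^2+p(\rho)-p(\br)-\tfrac1\alpha p(\br)_t .
\end{equation}
We decompose $S=b\sigma+F+N$, where $b=p'(\br)$ and
\begin{equation}\label{eq:FN}
\begin{aligned}
F&=\br\bu^2-\tfrac1\alpha p(\br)_t=s^{-1}F^*(y),\qquad F^*=n^*\big(u^*-\tfrac y2\big),\\
N&=p(\rho\rel\br)+\rho(u-\bu)^2+2\bu\rho(u-\bu)+\bu^2\sigma .
\end{aligned}
\end{equation}
Let $\bar a=\bu_t+\bu\bu_x$ be the acceleration of the wave. By \eqref{eq:nstar},
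\begin{equation}\label{eq:decay}
s^{1/2}|\bu|+s\big(|\bu_x|+|F|+|b_t|\big)+s^{3/2}|\bar a|\le C\ee^{-cy^2}.
\end{equation}
By Lemma~\ref{lem:pointwise}, each $g\in\{\sigma,\,j,\,S-F\}$ satisfies $|g|\le C(\eta^{1/2}+\eta)$. The inequalities of H\"older and Young then give, for every function $f$,
\begin{equation}\label{eq:dual}
\|fg\|_1\le C\big(\|f\|_2H^{1/2}+\|f\|_\infty H\big),\qquad
\|f*g\|_2\le C\big(\|f\|_1H^{1/2}+\|f\|_2H\big).
\end{equation}

We fix an even function $0\le\phi\in C_c^\infty(-1,1)$ with integral one. We write $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$, and $g^\eps=\phi_\eps*g$ for the mollification in space.

\subsection{Evolution of the relative entropy}

The next inequality is the one of \cite{LatTza13,EitSch25}. We derive it in a form that can be reused near vacuum.

\begin{proposition}\label{prop:relent}
For every finite-energy solution, $H(0)$ is finite, $H$ is locally bounded, and
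\begin{equation}\label{eq:relent}
H'+\frac\alpha2D\le\frac CsH+Cs^{-5/2}.
\end{equation}
\end{proposition}

\begin{proof}
Set $V=h'(\br)$, so that $V_x=-\alpha\bu$ and
\begin{equation}\label{eq:etaV}
\eta=\tfrac12\rho(u-\bu)^2+h(\rho)-V\rho+p(\br).
\end{equation}
Then
\begin{equation}\label{eq:HE}
H=E+\int-m\bu+\rho\big(\tfrac12\bu^2-V+h'(r)\big)+p(\br)-p(r)\dd x .
\end{equation}
By Lemma~\ref{lem:pointwise} with $(r,0)$ in place of $(\br,\bu)$, the functions $\rho$, $m$ and $\rho u^2+p(\rho)$ are bounded in $L^1+L^\infty$, locally in time. The functions $-\bu$ and $\frac12\bu^2-V+h'(r)$ have Gaussian decay. Hence $H$ is locally bounded, and these functions may be used to test the momentum and the continuity equation, respectively. Adding the results to \eqref{eq:energy}, we obtain
\[
H'\le\int-\rho(u-\bu)(\alpha u+\bu_t+u\bu_x)-p(\rho)\bu_x-\rho(V_t+uV_x)+p(\br)_t\dd x .
\]
Since $\int(\bu\,p(\br))_x\dd x=0$, we have $\int p(\br)_t\dd x=\int\br(V_t+\bu V_x)+\bu_xp(\br)\dd x$. With $V_x=-\alpha\bu$ this leads to
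\begin{equation}\label{eq:relent.general}
H'+\alpha D\le-\int\rho(u-\bu)\bar a+\bu_x\big(\rho(u-\bu)^2+p(\rho)-p(\br)\big)+(\rho-\br)(V_t+\bu V_x)\dd x .
\end{equation}
Now $V_t+\bu V_x=-p'(\br)\bu_x$. The last two terms of the integrand thus add up to $\bu_x(\rho(u-\bu)^2+p(\rho\rel\br))$, which is bounded by $C\eta/s$. The first term contributes at most $\frac\alpha2D+C\int(1+\eta)\bar a^2\dd x$, and \eqref{eq:decay} completes the proof.
\end{proof}

From now on, constants may depend on $H(0)$. We note three consequences of \eqref{eq:relent}. First, on a bounded time interval $H$ is bounded in terms of $H(0)$. Second, multiplication by $s$ gives
\begin{equation}\label{eq:sH}
sH(t)+\frac\alpha2\int_0^t(1+t')D\dd t'\le C+C\int_0^tH\dd t'.
\end{equation}
Third, Gronwall's lemma on $(t',t)$ and averaging over $t'\in(t/2,t)$ give
\begin{equation}\label{eq:average}
H(t)\le\frac Ct\int_{t/2}^tH\dd t'+Ct^{-3/2}\qquad\text{for }t\ge1 .
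\end{equation}

\subsection{Dissipation of the internal energy}

Suppose that the initial perturbation is decomposed as
\begin{equation}\label{eq:split}
\sigma_0=\partial_x\Phi_0+\zeta,\qquad \Phi_0\in L^2(\R),\quad\zeta\in L^2(\R)\cap L^\infty(\R).
\end{equation}
We define
\[
\Phi(t)=\Phi_0-\int_0^tj\dd t',\qquad Y=\|\Phi\|_2^2,\qquad L=\frac\alpha2Y-\int\Phi j\dd x .
\]
Then $\Phi_x=\sigma-\zeta$. Locally in time, $\Phi$ and $\Phi_x$ are bounded in $L^1+L^2$. So $\Phi$ is bounded in $W^{1,1}$ on unit intervals, hence in $L^\infty$, and hence in $L^2$. More precisely,
\begin{equation}\label{eq:sup}
\|\Phi\|_\infty\le Y^{1/2}+C(H^{1/2}+H)+\|\zeta\|_\infty .
\end{equation}
In particular, $Y$ and $L$ are well defined and locally bounded.

\begin{proposition}\label{prop:primitive}
We have $L=\frac12(Y'+\alpha Y)$. There are constants $\delta_0,c_0,A_0>0$ such that, if $\|\zeta\|_\infty\le\delta_0$ and $A\ge A_0$, then
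\begin{equation}\label{eq:Lyapunov}
(L+AH)'+c_0H\le C_A\big(s^{-3/2}+\|\zeta\|_2^2\big).
\end{equation}
All constants are independent of the decomposition \eqref{eq:split}.
\end{proposition}

\begin{proof}
We repeatedly use that $f^\eps g^\eps\to fg$ in $L^1(\R)$ if $f\in L^1+L^2$ and $g\in L^2\cap L^\infty$, or if $f\in L^1$ and $g\in L^\infty$. The norms involved are locally bounded in time, so the convergence persists after integration in time.

Define $Y_\eps$ and $L_\eps$ like $Y$ and $L$, using $\Phi^\eps$ and $j^\eps$. The mollified equations \eqref{eq:diff} hold in $L^2(\R)$, with $\Phi^\eps,S^\eps\in H^1(\R)$. Therefore
\[
Y_\eps'=-2\int\Phi^\eps j^\eps\dd x,\qquad
L_\eps'=\int(j^\eps)^2-S^\eps\sigma^\eps+S^\eps\zeta^\eps\dd x .
\]
The first identity yields $L=\frac12(Y'+\alpha Y)$ in the limit. For the second, set $K=\rho u^2$, which is integrable, and $P=p(\rho)-p(\br)$. Then
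\[
(j^\eps)^2-S^\eps\sigma^\eps
=\big[(m^\eps)^2-K^\eps\rho^\eps\big]
+\Big[K^\eps\br^\eps-2m^\eps\bar m^\eps+(\bar m^\eps)^2+\tfrac1\alpha(p(\br)_t)^\eps\sigma^\eps\Big]-P^\eps\sigma^\eps .
\]
The first bracket is nonpositive by the Cauchy--Schwarz inequality. The second converges in $L^1$ to $\br\rho(u-\bu)^2-F\sigma$. Since $\rho\ge0$, the negative parts $P_-$ and $\sigma_-$ belong to $L^2\cap L^\infty$. Hence the right-hand side of
\[
P^\eps\sigma^\eps\ge-(P_-)^\eps|\sigma|^\eps-|P|^\eps(\sigma_-)^\eps
\]
converges in $L^1$, and Fatou's lemma applies to $P^\eps\sigma^\eps$. We conclude that
\[
L'+\int P\sigma\dd x\le\int\br\rho(u-\bu)^2-F\sigma+S\zeta\dd x .
\]

By \eqref{eq:coercive}, $\int P\sigma\dd x\ge4c_0(H-\frac12D)$ with $4c_0=\min\{\rho_-,\rho_+\}$. By \eqref{eq:dual}, the right-hand side is at most
\[
CD+C\big(\|F\|_2+\|\zeta\|_2\big)H^{1/2}+C\big(\|F\|_\infty+\|\zeta\|_\infty\big)H+\|F\|_2\|\zeta\|_2 .
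\]
Here $\|F\|_2^2\le Cs^{-3/2}$ and $\|F\|_\infty\le C/s$. For small $\delta_0$, Young's inequality gives
\[
L'+2c_0H\le C\big(D+s^{-1}H+s^{-3/2}+\|\zeta\|_2^2\big).
\]
For large $A$, adding $A$ times \eqref{eq:relent} removes $D$. The remaining term $C_As^{-1}H$ is at most $c_0H$ for $t\ge t_1(A)$. For $t\le t_1(A)$ it is bounded, and it can be included in $C_As^{-3/2}$.
\end{proof}

\section{Convergence towards similarity profiles}\label{sec:conv}

\subsection{Data of finite energy}

We have no uniform lower bound for $L$ yet. Instead we use the identity $L=\frac12(Y'+\alpha Y)$.

\begin{lemma}\label{lem:integral}
For every decomposition \eqref{eq:split} with $\|\zeta\|_\infty\le\delta_0$ and every $t\ge0$,
\[
\int_0^tH\dd t'\le CB,\qquad B:=1+\|\Phi_0\|_2^2+(1+t)\|\zeta\|_2^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dual} and \eqref{eq:sup} we have $L(0)\le CB$. Integration of \eqref{eq:Lyapunov} with $A=A_0$ shows that
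\[
\tfrac12(Y'+\alpha Y)(t')+c_0\int_0^{t'}H\dd t''\le CB\qquad\text{for a.a. }t'\le t+1 .
\]
Multiply by $\ee^{\alpha(t'-t-1)}$ and integrate over $t'\in(0,t+1)$. The first term contributes at least $-\frac12Y(0)$. The second, restricted to $t'\in(t,t+1)$, contributes at least $c_0\ee^{-\alpha}\int_0^tH\dd t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t$, let $\ell=\sqrt{1+t}$, and set
\[
\zeta(x)=\frac1\ell\int_0^\infty\ee^{-z/\ell}\sigma_0(x-z)\dd z,\qquad\Phi_0=\ell\zeta .
\]
Then \eqref{eq:split} holds, and $\|\zeta\|_2^2=\omega(t)$ by Plancherel's theorem. By \eqref{eq:dual}, $\|\zeta\|_\infty\le C\ell^{-1/2}$, which is at most $\delta_0$ for large $t$. Lemma~\ref{lem:integral} then gives
\[
\int_0^tH\dd t'\le C\big(1+(1+t)\omega(t)\big).
\]
For bounded $t$ this bound holds by Proposition~\ref{prop:relent}. Inserting it into \eqref{eq:sH} proves \eqref{eq:main}. In particular, $H$ is bounded.

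Next, $\int_\tau^\infty\mathcal D\dd\tau'=\alpha\int_t^\infty(1+t')^{-1/2}D\dd t'$. Since $\omega$ is nonincreasing, \eqref{eq:main} bounds the part of this integral with $2^is\le1+t'\le2^{i+1}s$ by $C(2^is)^{-1/2}(\omega(t)+s^{-1})$. Summation over $i\ge0$ gives \eqref{eq:main.scaled}.

It remains to show that $H=O(t^{-\lambda})$ implies $\omega=O(t^{-\lambda})$. By \eqref{eq:diff},
\begin{equation}\label{eq:second}
(\alpha\sigma-j_x)_t=\alpha\sigma_t+\sigma_{tt}=S_{xx}.
\end{equation}
Convolve with $\phi_\ell$, where $\ell=\sqrt{1+t}$, and integrate over $(0,t)$. With \eqref{eq:dual} we obtain
\[
\|\phi_\ell*\sigma_0\|_2\le CH(t)^{1/2}+\frac C\ell+\frac C{\ell^2}\int_0^t\big(H^{1/2}+\|F\|_2\big)\dd t'\le C\ell^{-\lambda}.
\]
The Fourier multiplier of $\phi_\ell$ is at least $\cos1$ for $|\xi|\le1/\ell$. Hence $\int_{|\xi|\le R}|\mathcal F\sigma_0|^2\dd\xi\le CR^{2\lambda}$ for $R\le1$. A dyadic decomposition of $s^{-1/2}\le|\xi|\le1$ now gives
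\[
\omega(t)\le Cs^{-\lambda}\sum_{i\ge0}4^{-i(1-\lambda)}+\frac1s\int_{|\xi|\ge1}\frac{|\mathcal F\sigma_0|^2}{\xi^2}\dd\xi\le Cs^{-\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Darcy}]
The function $\mathcal F\sigma_0$ is bounded and continuous. Rescaling $\xi$ shows that $\sqrt s\,\omega(t)\to\frac12(\int\sigma_0\dd x)^2$. Both bounds for $H$ follow from \eqref{eq:main}. The last integral in the statement equals $\sqrt s\,D$, which is at most $2\sqrt s\,H$.
\end{proof}

\subsection{Localized data}

To go beyond the rate $t^{-1}$ we need decay of the low frequencies of $\Phi$. We obtain it from the adjoint of the linearized diffusion equation.

\begin{lemma}\label{lem:adjoint}
Let $T,\Lambda>0$, and let $g\in C_c^\infty(\R)$ satisfy $\|g'\|_2\le\Lambda$ and $\|g^{(i)}\|_\infty\le\Lambda(1+T)^{-i/2}$ for $0\le i\le3$. Let $f$ be the bounded solution of
\[
\alpha f_t+(bf_x)_x=0\quad\text{in }[0,T]\times\R,\qquad f(T)=g .
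\]
Then, with $C$ independent of $T$, $\Lambda$ and $g$,
\[
|f|+s^{1/2}|f_x|+s|f_t|\le C\Lambda,\qquad\int_0^T\|f_t\|_2^2\dd t\le C\Lambda^2 .
\]
\end{lemma}

\begin{proof}
After time reversal this is a uniformly parabolic Cauchy problem with smooth coefficients. The solution is smooth and rapidly decreasing in $x$, and $|f|\le\Lambda$ by the maximum principle.

Fix $(t_1,x_1)$ and let $R=\sqrt{1+t_1}$. The function $f(t_1+R^2t,x_1+Rx)$ solves the same equation on $[0,T_1]$, where $T_1=(T-t_1)/R^2$, with the coefficient $b^*((y_1+x)/\sqrt{1+t})$ for some $y_1\in\R$. This coefficient, its reciprocal and its derivatives are bounded independently of $(t_1,x_1)$.

We apply the Schauder estimates \cite[Ch.~IV, Theorems~5.1 and~10.1]{LSU68}. If $T_1\ge1$, the interior estimate bounds the first derivatives at $(0,0)$ by a multiple of the supremum over $[0,1]\times[-1,1]$. If $T_1<1$, the estimate for the Cauchy problem bounds them by a multiple of the $C^3$ norm of $g(x_1+R\,\cdot)$. Both quantities are at most $C\Lambda$, which proves the pointwise bounds.

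Finally, multiplication of the equation by $f_t$ gives
\[
2\alpha\int_0^T\|f_t\|_2^2\dd t\le\int b(T)|g'|^2\dd x+\int_0^T\|b_t\|_1\|f_x\|_\infty^2\dd t,
\]
and $\|b_t\|_1\le Cs^{-1/2}$ by \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(a) Since $\int\sigma_0\dd x=0$ and $(1+|x|)\sigma_0\in L^1$, the primitive $\Phi_0=\int_{-\infty}^x\sigma_0$ lies in $L^1\cap L^\infty$. We use \eqref{eq:split} with $\zeta=0$. Lemma~\ref{lem:integral} and \eqref{eq:sH} give
\begin{equation}\label{eq:first}
sH(t)+\int_0^\infty H\dd t'\le C .
\end{equation}
By \eqref{eq:FN} and \eqref{eq:pointwise} we have $|N|\le C(\eta+|\bu|\eta^{1/2})$. Since $\|\bu\|_2\le Cs^{-1/4}$, it follows that $\|N\|_1\le Cs^{-3/4}$.

\emph{Step 1: low frequencies.} Fix $\delta\in(0,1]$. We claim that
\begin{equation}\label{eq:low}
\|\phi_\ell*\Phi(T)\|_2\le C_\delta(1+T)^{-1/4}\qquad\text{for }\ell=\delta\sqrt{1+T}.
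\end{equation}
To remove the source $F$, we introduce the corrector
\[
W=s^{-1/2}W^*(y),\qquad W^*(y)=n^*(y)\int_0^y\frac{z/2-u^*(z)}{b^*(z)}\dd z .
\]
By \eqref{eq:nstar}, $W^*$ has Gaussian decay and $b^*W^*_y+\frac\alpha2yW^*+F^*=0$. This implies $\alpha W_t=(bW_x+F)_x$. Since $(\alpha\Phi-j)_t=S_x$, the function $\Psi=\Phi-W$ satisfies
\[
(\alpha\Psi-j)_t=(b\Psi_x+N)_x .
\]

Let $\psi\in C_c^\infty(\R)$ with $\|\psi\|_2=1$, and set $g=\phi_\ell*\psi$. Then $\|g\|_2\le1$, and Lemma~\ref{lem:adjoint} applies with $\Lambda=C_\delta(1+T)^{-1/4}$. Testing with the corresponding solution $f$, we find
\[
\alpha\int g\Psi(T)\dd x=\int gj(T)\dd x+\int f(0)\big(\alpha\Psi(0)-j(0)\big)\dd x-\int_0^T\!\!\int f_tj+f_xN\dd x\dd t .
\]
The first term on the right is at most $C\Lambda$ in modulus by \eqref{eq:dual} and \eqref{eq:first}. So is the second, because $\Psi(0),j(0)\in L^1$. The last term is bounded by
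\[
C\int_0^T\|f_t\|_2H^{1/2}+\|f_t\|_\infty H+\Lambda s^{-5/4}\dd t\le C\Lambda .
\]
Taking the supremum over $\psi$ gives $\|\phi_\ell*\Psi(T)\|_2\le C\Lambda$. Since $\|W(T)\|_2\le C(1+T)^{-1/4}$, this proves \eqref{eq:low}.

\emph{Step 2: frequency splitting.} As $H$ is bounded, \eqref{eq:dual} and \eqref{eq:sup} give $|\int\Phi j\dd x|\le C(Y^{1/2}H^{1/2}+H)$. We can therefore fix $A\ge A_0$ such that $\LL=L+AH$ satisfies $0\le\LL\le C(Y+H)$.

The function $\Phi-\phi_\ell*\Phi$ is the convolution of $\sigma$ with a kernel that is bounded by one and supported in $[-\ell,\ell]$. For $\ell\ge1$, its $L^2$ norm is thus at most $C\ell H^{1/2}$ by \eqref{eq:dual}. Together with \eqref{eq:low} this yields
\[
\LL\le C_1\delta^2sH+C_\delta s^{-1/2}\qquad\text{for }s\ge\delta^{-2},
\]
where $C_1$ does not depend on $\delta$. Choose $\delta$ with $C_1\delta^2\le c_0$. Then \eqref{eq:Lyapunov} shows that
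\[
(s\LL)'\le\LL-c_0sH+Cs^{-1/2}\le Cs^{-1/2}\qquad\text{for }s\ge\delta^{-2}.
\]
Hence $\LL\le Cs^{-1/2}$. Integrating \eqref{eq:Lyapunov} over $(t,\infty)$ and using $\LL\ge0$, we get $\int_t^\infty H\dd t'\le Cs^{-1/2}$. Now \eqref{eq:average} proves (a).

(b) Since $\rho_+\ne\rho_-$, the function $n^*$ has no zeros. Thus $F^*$ is a nonzero decaying function, and $F^*_{yy}\not\equiv0$. Choose $\chi\in C_c^\infty((1,2)\times\R)$ with
\[
\iint s^{-1}F^*(x/\sqrt s)\,\chi_{xx}(s,x)\dd x\dd s=1 .
\]
For large $T$, the function $\chi_T=\chi\big((1+t)/T,(x-x_0)/\sqrt T\big)$ is supported in $T<t<2T$. We test \eqref{eq:second} with it and use \eqref{eq:dual} and the boundedness of $H$:
\begin{align*}
T^{-1/2}&=\iint F\,\partial_x^2\chi_T\dd x\dd t
=\iint\sigma(\partial_t^2-\alpha\partial_t)\chi_T-(S-F)\,\partial_x^2\chi_T\dd x\dd t\\
&\le CT^{-3/4}\int_T^{2T}H^{1/2}\dd t\le CT^{-1/4}\Big(\int_T^{2T}H\dd t\Big)^{1/2}.\qedhere
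\end{align*}
\end{proof}

\section{Extension to vacuum at spatial infinity}\label{sec:vac}

We now work under the assumptions of Theorem~\ref{thm:vacuum}. In case (a) we translate the solution so that $x_0=0$. By a \emph{vacuum end} we mean $-\infty$, and in case (b) also $+\infty$. We use cut-off functions $0\le\chi_R\le1$ that equal one on $[-R,R]$, vanish outside $[-2R,2R]$, and satisfy $|\chi_R'|\le C/R$.

\subsection{The relative entropy near vacuum}

We extend $V=h'(\br)$ by negative values outside the support of $\br$. In case (b) this is done by \eqref{eq:Barenblatt}. In case (a) we set $V=-\frac\alpha2y_0(y-y_0)$ for $y\le y_0$. In both cases $V_x=-\alpha\bu$ on all of $\R$.

\begin{lemma}\label{lem:reference}
The function $V$ is of class $C^1$, $\bu$ is locally Lipschitz, and $\bar a=\bu_t+\bu\bu_x$ is continuous. We have $|\bu_x|\le C/s$ everywhere and $|V_t+\bu V_x|\le|V|/s$ where $V\le0$. Moreover, $|\bar a|\le\Gamma$ for a function $\Gamma$ with $|\Gamma_x|\le Cs^{-2}$ and $\int\br\,\Gamma^2\dd x\le Cs^{-5/2}$.
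\end{lemma}

\begin{proof}
In case (b) we have $V_t+\bu V_x=(2\beta-1)V/s$ and $\bar a=\beta(\beta-1)x/s^2$. Since $\int\br x^2\dd x=Cs^{2\beta}$ and $\beta<\frac12$, we can take $\Gamma=|x|/s^2$.

In case (a), integration of \eqref{eq:profile} gives $n^*=\frac y2\rho^*-\frac12\int_{y_0}^y\rho^*$. As $\rho^*$ is nondecreasing,
\[
0\le\frac y2-u^*\le\frac{y-y_0}2\qquad\text{for }y>y_0 .
\]
So $u^*\to y_0/2$ and $V_y=-\alpha u^*\to\alpha|y_0|/2>0$ as $y\downarrow y_0$. The first equation in \eqref{eq:profile} can be written as $(\gamma-1)Vu^*_y=(\frac y2-u^*)V_y$. It shows that $u^*_y$ is bounded near $y_0$.

Consequently, $s^{3/2}\bar a=-\frac12u^*+(u^*-\frac y2)u^*_y$ is bounded and continuous, with Gaussian decay at $+\infty$. We can take $\Gamma=Cs^{-3/2}\min\{1,\ee^{-y}\}$. For $y\le y_0$ we have $V_t+\bu V_x=-V/(2s)$.
\end{proof}

In this section we define $\eta$ by \eqref{eq:etaV} and set $H=\int\eta\dd x$. Thus
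\[
\eta=\tfrac12\rho(u-\bu)^2+h(\rho\rel\br)+\rho\max\{-V,0\},
\]
and $H$ dominates the integral in \eqref{eq:vacuum}.

\begin{lemma}\label{lem:relent.vac}
Near each vacuum end, $(1+x^2)\rho$ is bounded in $L^1$, locally in time. Moreover, $H$ is locally bounded and
\begin{equation}\label{eq:relent.vac}
H'+\frac\alpha2D\le\frac CsH+C\int\rho\,\Gamma^2\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $g\ge0$ be compactly supported with $|g'|\le1$. Testing the continuity equation with $g^2$ gives
\[
\|g\sqrt{\rho(t)}\|_2\le\|g\sqrt{\rho_0}\|_2+\int_0^t\|\sqrt\rho\,u\|_2\dd t' .
\]
By monotone convergence this extends to $g=\max\{1-x,0\}$, and in case (b) to $g=1+|x|$. The moment bound follows.

Near a vacuum end, $\rho u^2$, $p(\rho)$ and $(1+|x|)m$ are then bounded in $L^1$ as well. There we have $|\bu|+|\bu_t|\le C(1+|x|)$ and $|V|+|V_t|\le C(1+x^2)$. Hence \eqref{eq:HE} shows that $H$ is locally bounded. We repeat the proof of Proposition~\ref{prop:relent} with both test functions multiplied by $\chi_R$. At a vacuum end, the terms containing $\chi_R'$ are bounded by the tail integrals of $C(|x||m|+\rho u^2+p(\rho))$, so they vanish as $R\to\infty$. Thus \eqref{eq:relent.general} holds.

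Where $V>0$, we estimate the integrand as before, using $p(\rho\rel\br)=(\gamma-1)h(\rho\rel\br)$. Where $V\le0$, we have $\br=0$ and $p(\rho)+\rho|V|\le C\eta$, and Lemma~\ref{lem:reference} applies. This gives \eqref{eq:relent.vac}.
\end{proof}

\subsection{Evolution of the transport cost}

Let $M(t,x)=\int_{-\infty}^x\rho(t)$. Then $M_x=\rho$ and $M_t=-m$, and in case (b) the mass is conserved. Set $I=(0,\int\rho_0\dd x)$, which equals $(0,\infty)$ in case (a). The function $M$ takes values in the closure $\bar I$, and $M\in I$ almost everywhere on $\{\rho>0\}$.

\begin{lemma}\label{lem:chain}
Let $\Theta(t,x,z)$ vanish for large $|x|$. Assume that $\Theta,\Theta_t,\Theta_x$ are continuous for $z\in\bar I$ and that $\Theta_z$ is continuous for $z\in I$. Then, with all these functions evaluated at $z=M$,
\begin{equation}\label{eq:chain1}
\Big(\int\rho\Theta\dd x\Big)'=\int\rho\Theta_t+m\Theta_x\dd x .
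\end{equation}
If $\Theta_z\le0$, then also
\begin{equation}\label{eq:chain2}
\Big(\int m\Theta\dd x\Big)'+\alpha\int m\Theta\dd x\le\int m\Theta_t+\big(\rho u^2+p(\rho)\big)\Theta_x+\rho\,p(\rho)\Theta_z\dd x,
\end{equation}
where the last term is zero on $\{\rho=0\}$.
\end{lemma}

\begin{proof}
First let $\Theta$ be $C^1$ up to the endpoints of $I$. The functions $\rho^\eps$, $m^\eps$ and $M^\eps$ are locally Lipschitz, so the chain rule applies to $\rho^\eps\Theta(t,x,M^\eps)$ and $m^\eps\Theta(t,x,M^\eps)$. In the first case the terms containing $\Theta_z$ cancel. In the second they equal
\[
\Theta_z\big[\rho^\eps(\rho u^2)^\eps-(m^\eps)^2+\rho^\eps p(\rho)^\eps\big]\le\Theta_z\,\rho^\eps p(\rho)^\eps\le0,
\]
again by the Cauchy--Schwarz inequality. As $\eps\to0$, we have $M^\eps\to M$ pointwise and locally boundedly. We pass to the limit by Fatou's lemma in this term and by $L^1_{\rm loc}$ convergence in the others.

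In general, fix $z_1\in I$ and apply the result to $\Theta(t,x,(1-\delta)z+\delta z_1)$. Then let $\delta\to0$, using dominated convergence and Fatou's lemma.
\end{proof}

Let $\bar M=\int_{-\infty}^x\br$, and let $\bar X(t,\cdot)\colon\bar I\to\operatorname{supp}\br(t)$ be its inverse. Then
\[
\bar X_z=1/\br(t,\bar X),\qquad\bar X_t=\bu(t,\bar X),\qquad\bar X_{tt}=\bar a(t,\bar X),
\]
and the last two functions are continuous up to the endpoints of $I$. We define the monotone transport map and its displacement by
\[
X(t,x)=\bar X(t,M(t,x)),\qquad w=x-X .
\]
We write $\tilde\rho,\tilde u,\tilde a,\tilde p$ for the values of $\br,\bu,\bar a,p(\br)$ at $(t,X)$. The substitution $z=M$ shows that
\begin{equation}\label{eq:push}
\int\rho\,g(X)\dd x=\int\br\,g\dd x\qquad\text{for all }g\ge0 .
\end{equation}
As a composition of monotone, locally absolutely continuous functions, $X$ is locally absolutely continuous in $x$. We have
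\begin{equation}\label{eq:wx}
w_x=1-\rho/\tilde\rho,\qquad\tilde p_x=-\alpha\rho\tilde u,
\end{equation}
where $\rho/\tilde\rho:=0$ on $\{\rho=0\}$.

We record the behavior at infinity, with bounds that are locally uniform in time. The functions $\tilde u$ and $\tilde p$ are bounded. At a vacuum end, $X$ is bounded and tends to the corresponding endpoint of the support of $\br$. There $|w|\le C(1+|x|)$, and \eqref{eq:wx} and the moment bound give $\tilde p\le C/x^2$.

In case (a), consider $x>0$, where $\br\ge\rho^*(0)>0$ and \eqref{eq:pointwise} applies. The function $\Phi=M-\bar M$ satisfies $\Phi(0)\in L^1(0,\infty)$ by \eqref{eq:shift}. Its derivatives $\Phi_t=\bar m-m$ and $\Phi_x=\rho-\br$ are bounded in $L^1+L^2$ on $(0,\infty)$. As in Section~\ref{sec:relent}, $\Phi$ is bounded in $L^2\cap L^\infty$ on $(0,\infty)$, and it tends to zero as $x\to\infty$.

The same is true for $w$. Indeed, $\Phi=\bar M(X)-\bar M(x)$ and $\bar M$ is convex. The slope of its chord between $X\ge y_0\sqrt s$ and $x>0$ is therefore at least the positive slope of the chord between $y_0\sqrt s$ and $0$. Hence $|w|\le C|\Phi|$ for $x>0$.

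The roles of the quantities from Section~\ref{sec:relent} are now taken by
\[
Y=\int\rho w^2\dd x=W_2(\rho,\br)^2,\qquad J=\int\rho w(u-\tilde u)\dd x,\qquad G=\int h(\rho\rel\tilde\rho)\dd x .
\]
By the above bounds and \eqref{eq:push}, $Y$ and $J$ are locally bounded.

\begin{proposition}\label{prop:transport}
We have
\begin{align}
\Big(J+\frac\alpha2Y\Big)'+G&\le2D+Cs^{-5/4}(1+Y),\label{eq:transport}\\
H&\le\tfrac12D+G+CY/s.\label{eq:compare}
\end{align}
\end{proposition}

\begin{proof}
We write $\chi=\chi_R$. Use \eqref{eq:chain1} with $\Theta=\chi(x-\bar X)^2$. The error term $\int\chi'mw^2\dd x$ vanishes as $R\to\infty$, because $\chi'w$ is bounded and $mw\in L^1$. Hence $Y'=2J$.

Next we use \eqref{eq:chain2} with $\Theta=\chi(x-\bar X)$, then \eqref{eq:chain1} with $\Theta=\chi(x-\bar X)\bar X_t$, and finally \eqref{eq:wx}. This gives
\begin{align*}
\Big(\int\chi mw\dd x\Big)'+\alpha\int\chi mw\dd x&\le\int\chi\big(m(u-\tilde u)+p(\rho)w_x\big)+\chi'w\big(\rho u^2+p(\rho)\big)\dd x,\\
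\Big(\int\chi\rho\tilde uw\dd x\Big)'&=\int\chi\rho\big(\tilde u(u-\tilde u)+w\tilde a\big)+\chi'w\,m\tilde u\dd x,\\
\alpha\int\chi\rho\tilde uw\dd x&=\int\chi\tilde pw_x+\chi'w\tilde p\dd x .
\end{align*}
Subtract the last two lines from the first. By \eqref{eq:coercive} and \eqref{eq:wx} we have $(p(\rho)-\tilde p)w_x\le-h(\rho\rel\tilde\rho)$. The total error term is
\[
\int\chi'w\big(m(u-\tilde u)+p(\rho)-\tilde p\big)\dd x .
\]
At a vacuum end, $\chi'w$ is bounded and the bracket is integrable. At $+\infty$ in case (a), the bracket lies in $L^1+L^\infty$, and $\chi'w\to0$ in $L^1\cap L^\infty$. So the error vanishes as $R\to\infty$, and we obtain
\[
J'+\alpha J+G\le\int\rho(u-\tilde u)^2-\rho w\tilde a\dd x .
\]
By Lemma~\ref{lem:reference} and \eqref{eq:push}, we have $|\bu-\tilde u|\le C|w|/s$ and $\int\rho\tilde a^2\dd x\le Cs^{-5/2}$. This proves \eqref{eq:transport}.

For \eqref{eq:compare}, note that $h(\rho\rel\tilde\rho)=h(\rho)-V(X)\rho+\tilde p$ and that $V(x)-V(X)=-\alpha\tilde uw+O(w^2/s)$. With \eqref{eq:wx} we find
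\[
h(\rho)-V\rho+p(\br)-h(\rho\rel\tilde\rho)=p(\br)-\tilde p-\tilde p_xw+O(\rho w^2/s)=Z_x+O(\rho w^2/s),
\]
where $Z=\int_X^xp(\br)\dd x'-\tilde pw$. The behavior at infinity recorded above shows that $Z\to0$ as $x\to\pm\infty$. Integration in $x$ gives \eqref{eq:compare}.
\end{proof}

\subsection{Long-time behavior}

\begin{proof}[Proof of Theorem~\ref{thm:vacuum}]
By Lemma~\ref{lem:reference}, $\Gamma(x)\le\Gamma(X)+Cs^{-2}|w|$. With \eqref{eq:push}, inequality \eqref{eq:relent.vac} becomes
\begin{equation}\label{eq:relent.vac2}
H'+\frac\alpha2D\le\frac CsH+Cs^{-5/2}(1+Y).
\end{equation}
Moreover, $|J|\le(2YH)^{1/2}+CY/s$. For a sufficiently large $A\ge6/\alpha$, the function $\LL=J+\frac\alpha2Y+AH$ therefore satisfies $\LL\ge\frac\alpha4Y$ for large $t$. Combining \eqref{eq:transport}, \eqref{eq:relent.vac2} and \eqref{eq:compare}, we get
\[
\LL'+D+G\le\frac Cs(D+G)+Cs^{-5/4}(1+Y).
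\]
For large $t$ it follows that $\LL'+\frac12(D+G)\le Cs^{-5/4}(1+\LL)$. Since $\LL$ and $Y$ are locally bounded, Gronwall's lemma yields
\[
Y(t)+\int_0^\infty(D+G)\dd t'\le C .
\]
Now \eqref{eq:relent.vac2} and \eqref{eq:compare} give $(s^2H)'\le CsH+C\le Cs(D+G)+C$. Hence $s^2H\le Cs$, which proves \eqref{eq:vacuum}.

Consider case (b). By homogeneity, $h(\rho\rel\br)\ge c\br^{\gamma-2}(\rho-\br)^2$ for $\rho<\br$. Since the masses agree,
\[
\|\rho-\br\|_1=2\int_{\{\rho<\br\}}(\br-\rho)\dd x\le C\Big(\int_{\{\br>0\}}\br^{2-\gamma}\dd x\Big)^{1/2}H^{1/2}.
\]
The last integral is finite because $\frac{2-\gamma}{\gamma-1}>-1$. By scaling it equals $Cs^{\beta(\gamma-1)}=Cs^{1-2\beta}$, and \eqref{eq:L1} follows.

Finally, $\|\br(t,\cdot+1)-\br(t)\|_1\ge\int_0^1\br(t)\dd x\ge cs^{-\beta}$. So a solution and its translate by one cannot both converge to $\br$ at the rate $o(t^{-\beta})$.
\end{proof}

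\section{Energy-variational solutions}\label{sec:envar}

Let $p$ be given by \eqref{eq:gamma} and let $\rho_\pm>0$. We recall the notion from \cite[Definition~5.1 and Remark~5.2]{EitSch25}, in one dimension and with the regularity weight of \cite[Theorem~5.10]{EitSch25}. An \emph{energy-variational solution} is a triple $(\rho,m,\mathsf E)$, where $\mathsf E\ge E$ is a function of time of locally bounded variation. The continuity equation holds, and \eqref{eq:energy} holds with $\mathsf E'$ in place of $E'$. The momentum equation is relaxed to
\begin{equation}\label{eq:envar}
\Big(\int\varphi m\dd x\Big)'-\int\varphi_tm+\varphi_x\big(\rho u^2+p(\rho)\big)-\alpha\varphi m\dd x\le\kappa\,\|\max\{\varphi_x,0\}\|_\infty\,(\mathsf E-E)
\end{equation}
for all $\varphi\in C_c^1([0,\infty)\times\R)$. The initial defect $\mathsf E(0)-E(0)$ may be positive, and it is positive in our example.

Friction does not act on the defect $\mathsf E-E$. If $\theta>\frac12$, the compression in the wave can sustain a defect of size $\sqrt t$, which deforms the profile.

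\begin{proof}[Proof of Theorem~\ref{thm:envar}]
\emph{Step 1: a perturbed profile.} Let $\mathcal B\psi=-b^*\psi''-\frac\alpha2y\psi'+\alpha\psi$. For small $\delta>0$, the functions $g=(1+\delta^2y^2)^{-1}$ and $g_1=1/\cosh(\delta y)$ satisfy
\[
\tfrac\alpha2g\le\mathcal Bg\le Cg,\qquad\mathcal Bg_1\ge\tfrac\alpha2g_1 .
\]
Since $\theta>\frac12$, the bounded function $-u^*_y-\frac1{2\kappa}$ is positive on some interval. We can thus choose $0\le f_1\in C_c^\infty(\R)$ such that $f=\mathcal Bg+f_1$ satisfies
\begin{equation}\label{eq:positive}
\int\Big(-u^*_y-\frac1{2\kappa}\Big)f\dd y>0 .
\end{equation}

Solve $\mathcal B\psi_1=f_1$ on $(-R,R)$ with zero boundary values. The maximum principle gives $0\le\psi_1\le Cg_1$ uniformly in $R$, and $R\to\infty$ yields a smooth solution on $\R$ with the same bound. The equation gives $|\psi_1''|\le C(1+|y|)|\psi_1'|+Cg_1$. Interpolation on intervals of length $c/(1+|y|)$ then gives $|\psi_1'|\le C(1+|y|)g_1$. By the equation, all derivatives of $\psi_1$ decay exponentially.

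Set $\psi=g+\psi_1$, so that $\mathcal B\psi=f$. For $\eps>0$ define
\[
\varrho=\rho^*+\eps\psi'',\qquad\nu=n^*+\frac\eps2(y\psi''-\psi'),\qquad U=\frac\nu\varrho,\qquad\Pi=\eps f-p(\varrho\rel\rho^*).
\]
Then $p(\varrho)+\Pi=p(\rho^*)+\eps\alpha(\psi-\frac y2\psi')$, and \eqref{eq:profile} implies
\begin{equation}\label{eq:perturbed}
\nu'=\frac y2\varrho',\qquad\big(p(\varrho)+\Pi\big)'+\alpha\nu=0 .
\end{equation}
As $\eps\to0$, we have $U'\to u^*_y$ uniformly and $|p(\varrho\rel\rho^*)|\le C\eps^2g$. By \eqref{eq:positive} we can fix $\eps$ and $c>0$ such that
\[
\inf\varrho>0,\qquad\Pi\ge cg,\qquad c_1:=\int\Big(-U'-\frac1{2\kappa}\Big)\Pi\dd y>0 .
\]
Since $|\nu|\le C(1+|y|)^{-3}$, we also have $|\nu(U-\frac y2)|\le Cg$.

\emph{Step 2: the solution.} For this step let $s=t_0+t$ and $y=x/\sqrt s$, and set
\[
\rho=\varrho(y),\qquad m=s^{-1/2}\nu(y),\qquad Q=\Pi(y)-s^{-1}\nu(y)\big(U(y)-\tfrac y2\big).
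\]
For large $t_0$ we have $Q\ge0$. The energy $E$ is finite, and \eqref{eq:perturbed} gives
\[
\rho_t+m_x=0,\qquad m_t+\big(\rho u^2+p(\rho)+Q\big)_x+\alpha m=0 .
\]
Define $\mathsf E=E+\kappa^{-1}\int Q\dd x$. The left-hand side of \eqref{eq:envar} equals $\int\varphi_xQ\dd x$, so \eqref{eq:envar} holds. The energy identity for this smooth solution gives
\[
\mathsf E'+\alpha\int\rho u^2\dd x+\int h'(r)_xm\dd x=\int u_xQ\dd x+\frac1\kappa\Big(\int Q\dd x\Big)'=-c_1s^{-1/2}+O(s^{-3/2}).
\]
This is negative for all $t\ge0$ if $t_0$ is large. Hence $(\rho,m,\mathsf E)$ is an energy-variational solution.

Finally, $\rho(t,x_0+z\sqrt{1+t})\to\varrho(z)$ for all $z\in\R$. Since $\psi$ is positive and decays, we have $\psi''\not\equiv0$. Fatou's lemma gives $\liminf_{\tau\to\infty}\mathcal E(\tau)\ge\int h(\varrho\rel\rho^*)\dd y>0$.
\end{proof}

\begin{remark}\label{rem:theta}
The case $\theta>\frac12$ occurs for every $\gamma\ge1$. In fact, $\theta\to\infty$ as $\rho_+\downarrow0$ with $\rho_-$ fixed.

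To see this, let $0<\rho_+<\rho_-$, so that $u^*>0$ and $b^*$ is nonincreasing. Choose $y_1>0$ with $u^*(y_1)=y_1/4$, and set $\lambda=\alpha y_1^2/(4b^*(y_1))$. By \eqref{eq:profile} we have $-u^*_y=\alpha u^*(\frac y2-u^*)/b^*$, so $\theta\ge\kappa\lambda/4$. Moreover,
\[
\frac{y_1}4\rho^*(y_1)=n^*(y_1)=-\int_{y_1}^\infty\frac y2\rho^*_y\dd y\ge\frac{y_1}2\big(\rho^*(y_1)-\rho_+\big),
\]
which gives $\rho^*(y_1)\le2\rho_+$. Using \eqref{eq:nstar} and $b^*\le p'(\rho_-)$, we obtain
\[
p(\rho_-)-p(\rho_+)=\alpha\int n^*\dd y\le Cn^*(0)\le C\ee^\lambda n^*(y_1)\le C\rho_+\sqrt\lambda\,\ee^\lambda
\]
with $C$ independent of $\rho_+$. Hence $\lambda\to\infty$.
\end{remark}

\end{document}
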